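\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Thm}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\lan{\langle}
\def\ran{\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Compactness without neck analysis]
{Compactness of branched conformal immersions without neck analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Li that $W^{2,2}$ branched conformal immersions of a closed surface, with bounded areas and Willmore energies and arbitrary conformal structures, subconverge without loss of area to a branched conformal immersion of a stratified surface. The whole stratified surface is obtained at once as a Gromov--Hausdorff limit. The proof uses no extraction of bubbles, no estimate on necks and no compactification of the moduli space.
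\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed connected oriented surface. An immersion $f:\Sigma\to\R^n$ has an induced metric $g_f$, an area measure $\mu_f$, a second fundamental form $A_f$ and a mean curvature vector $H_f=\Delta_{g_f}f$. Its area and its Willmore functional are
$$
\mu(f)=\mu_f(\Sigma),\qquad W(f)=\frac14\int_\Sigma|H_f|^2\,d\mu_f .
$$

A bound on $\mu(f_k)+W(f_k)$ controls neither the parametrizations $f_k$ nor their conformal structures. When the conformal structures converge, Kuwert and Li \cite{K-L} proved weak compactness modulo M\"obius transformations, away from finitely many points. Chen and Li \cite{C-L} then described the entire limit, with no assumption on the conformal structures. Our purpose is to give a simpler proof of their theorem. It concerns the following maps.

\begin{defi}
A map $f\in W^{2,2}_{loc}$ from a Riemann surface to $\R^n$ is a \emph{conformal immersion} if in every complex coordinate $g_f=e^{2u}|dz|^2$ with $u\in L^\infty_{loc}$. Given a smooth metric $h$ on $\Sigma$, we call $f$ a \emph{branched conformal immersion}, and write $f\in W^{2,2}_{b,c}(\Sigma,h,\R^n)$, if it is a conformal immersion of $(\Sigma,h)$ outside a finite set and $\int(1+|A_f|^2)\,d\mu_f<\infty$.
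\end{defi}

The proof in \cite{C-L} takes place in the domain. An $\epsilon$-regularity theorem and a decay estimate on long cylinders show that necks carry neither area nor length, and bubbles are extracted by induction. Spheres, tori and surfaces of higher genus are treated separately, the last by the Deligne--Mumford compactification and the collar lemma. The theorem of Mondino and Rivi\`ere for spheres \cite{Mo-R} and the free boundary version of Gao, Wang and Zhu \cite{G-W-Z} also rest on a decomposition of the domain into bubbles and necks.

We locate the concentration of curvature in the target instead. It occurs over a finite set $P\subset\R^n$. By the monotonicity formula, the area within distance $r$ of $P$ is $O(r^2)$, so that part of the surface never has to be parametrized. Away from $P$, an elementary Morse-theoretic argument gives conformal disks of definite size around all points, whether or not they lie on a bubble. To assemble the limit, we measure the distance between two points by the least diameter of the image of a path joining them. Monotonicity shows that these metric spaces subconverge to a compact connected space $X$, with only finitely many points over $P$. The disks make the rest of $X$ a Riemann surface, and its ends are punctures by Huber's theorem.

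We quote three results that are also quoted in \cite{C-L}: Simon's monotonicity formula, H\'elein's convergence theorem on a disk, and the description of an isolated singularity in \cite{K-L}. Beyond textbook facts, we need only Gromov's precompactness criterion and Huber's theorem. No result of \cite{C-L} is used. In particular we neither need nor reprove the auxiliary compactness theorem given there for weakly conformal $W^{2,p}$ maps.

Several of the ideas have earlier sources. Concentration points in the target were used by Simon \cite{S} and Ilmanen \cite{I}. Buzano and Nguyen \cite{B-N} combine them with conformal disks for smooth immersions that are asymptotically minimal or self-shrinking. Intrinsic limits of surfaces with bounded total curvature were studied by Shioya \cite{Sh}. Closest to our local argument is the work of Sun and Zhou \cite{S-Z} on smooth immersions with small total curvature. They obtain conformal disks of definite size by a blow-up argument, exclude collapse by a length--area estimate, and construct a complex structure on the Gromov--Hausdorff limit. Steps 2 and 3 below follow the same pattern, which is that of Cheeger--Gromov theory \cite[Chapter 10]{P}. Our replacement for the blow-up, Lemma \ref{disk}, is a local form of the method of Chern and Lashof \cite{Ch-La}. Martino and Rivi\`ere \cite{Ma-R} use Morse theory for a similar purpose in higher dimensions, and the same kind of Jacobian bound appears in \cite[Proposition 2.6]{Z}. The distance we use is a variant of the classical Mazurkiewicz distance.

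\begin{defi}
A \emph{stratified surface} is a connected space $X$ obtained from a finite disjoint union $\widetilde X$ of closed Riemann surfaces by collapsing each of finitely many disjoint finite sets to a point. Let $m(q)$ be the number of preimages of $q\in X$. The point $q$ is \emph{singular} if $m(q)>1$, and the genus $g(X)$ is given by
\begin{equation}\label{genus}
2-2g(X)=\chi(X)-\sum_q(m(q)-1)=\chi(\widetilde X)-2\sum_q(m(q)-1).
\end{equation}
We write $f\in W^{2,2}_{b,c}(X,\R^n)$ if $f$ is continuous on $X$ and lifts to a branched conformal immersion of every component of $\widetilde X$.
\end{defi}

With the length metric induced by a smooth conformal metric on $\widetilde X$, such a space is a stratified surface in the sense of \cite{C-L}, of the same genus.

\begin{Thm}[Chen--Li]\label{main}
Let $h_k$ be any smooth metrics on $\Sigma$, and let $f_k\in W^{2,2}_{b,c}(\Sigma,h_k,\R^n)$. Assume that all the images $f_k(\Sigma)$ meet a fixed ball and that
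$$
\mu(f_k)+W(f_k)\le\Lambda<\infty .
$$
Then, after passing to a subsequence, either $f_k$ converges uniformly to a constant, or there are a stratified surface $\Sigma_\infty$ with $g(\Sigma_\infty)\le g(\Sigma)$ and a map $f_0\in W^{2,2}_{b,c}(\Sigma_\infty,\R^n)$ such that $f_k(\Sigma)\to f_0(\Sigma_\infty)$ in Hausdorff distance and
$$
\mu(f_0)=\lim_{k\to\infty}\mu(f_k),\qquad W(f_0)\le\lim_{k\to\infty}W(f_k).
$$
Points $y_1,\dots,y_m$ that lie in every $f_k(\Sigma)$ also lie in $f_0(\Sigma_\infty)$.
\end{Thm}

We also obtain the bubble tree convergence of \cite{C-L}. In the second alternative there are a finite set $Q\subset\Sigma_\infty$ containing the singular points, open sets $V_k\subset V_{k+1}$ exhausting $\Sigma_\infty\setminus Q$, and diffeomorphisms $\Psi_k:V_k\to U_k\subset\Sigma$ with the following properties.
\begin{itemize}
\item[1)] $\Sigma_\infty\setminus V_k$ is a union of disks which shrink to the points of $Q$.
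\item[2)] $\Sigma\setminus U_k$ is a smooth compact surface with boundary, and its image under $f_k$ converges to the finite set $f_0(Q)$ in Hausdorff distance.
\item[3)] $f_k\circ\Psi_k\to f_0$ weakly in $W^{2,2}_{loc}(\Sigma_\infty\setminus Q,\R^n)$.
\end{itemize}
In particular, the one-dimensional Hausdorff contents of $\Sigma_\infty\setminus V_k$ and $f_k(\Sigma\setminus U_k)$ tend to zero.

\section{Monotonicity and conformal disks of definite size}

This section concerns a single map. We write $B_r(y)$ for open balls in $\R^n$ and $D_r(z)$ for open disks in $\mathbb C$. The center is omitted when it is $0$, and $D=D_1$. The Willmore functional over a subset $U$ is $W(f,U)$. Unless a map or a set has been fixed, constants $C$ depend only on $n$.

\subsection{Branch points and total curvature}
The Gauss curvature is given by $2K_f=|H_f|^2-|A_f|^2$.

\begin{theorem}[{\cite[Theorem 3.1 and its proof]{K-L}}]\label{removal}
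Let $f$ be a conformal immersion of $D\setminus\{0\}$ with $\int(1+|A_f|^2)\,d\mu_f<\infty$. Then $f\in W^{2,2}_{loc}(D)$, and there is an integer $\lambda\ge0$ such that
$$
u-\lambda\log|z|\in C^0\cap W^{1,2}_{loc}(D),\qquad -\Delta u=K_fe^{2u}-2\pi\lambda\delta_0 .
$$
The quotient $|f(z)-f(0)|/|z|^{\lambda+1}$ has a positive limit at $0$. For small $\sigma$, the surface $f|_{D_\sigma}$ has area density $\lambda+1$ at $f(0)$.
\end{theorem}

Let $f\in W^{2,2}_{b,c}(\Sigma,h,\R^n)$. The theorem applies at every $p\in\Sigma$, and $p$ is a \emph{branch point} if $\lambda(p)>0$. Thus $f$ is Lipschitz, belongs to $W^{2,2}(\Sigma)$, and has discrete fibers. Writing $g_f=e^{2v}h$ and integrating the equation for $v$ over $\Sigma$ gives $\int K_f\,d\mu_f=2\pi\chi(\Sigma)+2\pi\sum_p\lambda(p)$. Hence the measure
$$
\nu_f=f_*\Big(|A_f|^2\mu_f+4\pi\sum_p\lambda(p)\,\delta_p\Big)
$$
on $\R^n$ has total mass
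\begin{equation}\label{mass}
\nu_f(\R^n)=4W(f)-4\pi\chi(\Sigma).
\end{equation}

\begin{rem}\label{lsc}
For an immersion $F$, not necessarily conformal, we have in coordinates $|A_F|^2d\mu_F=|L(dF)\nabla^2F|^2dx$, where the linear map $L(\xi)$ depends continuously on the injective matrix $\xi$. The same holds for $|H_F|^2d\mu_F$. Suppose that $F_k\to F$ weakly in $W^{2,2}_{loc}$ and that $dF_k$ stays, locally, in a compact set of injective matrices. Then $L(dF_k)\to L(dF)$ boundedly and in measure on relatively compact sets. On such sets, therefore, the areas converge and the two curvature integrals are lower semicontinuous. The curvature integrals converge if $F_k\to F$ strongly.
\end{rem}

\subsection{A distance adapted to the monotonicity formula}
Let $U$ be a union of components of $f^{-1}(B_r(y))$. Then $f:U\to B_r(y)$ is proper, and $\Delta f=e^{2u}H_f$ holds across the branch points because $f\in W^{2,2}$. So $f|_U$ defines an integral varifold in $B_r(y)$ with Willmore energy at most $W(f,U)$. The monotonicity formula (\cite[(1.3)]{S}; see \cite[Section 2.2]{K-L} for this regularity) gives
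\begin{equation}\label{simon}
s^{-2}\mu_f\big(U\cap f^{-1}(B_s(y))\big)\le C\big(r^{-2}\mu_f(U)+W(f,U)\big),\qquad 0<s<r .
\end{equation}
Define
$$
d_f(p,q)=\inf\{\diam f(\gamma):\ \gamma\text{ is a path in }\Sigma\text{ from }p\text{ to }q\},
$$
and let $B^f_r(p)=\{q:d_f(p,q)<r\}$.

\begin{lem}\label{metric}
The function $d_f$ is a metric inducing the topology of $\Sigma$. Its balls are connected, and $f$ is $1$-Lipschitz for it. For all $y\in\R^n$, $p\in\Sigma$ and $r>0$,
\begin{gather}
\mu_f\big(f^{-1}(B_r(y))\big)\le C\,W(f)\,r^2,\label{upper}\\
1\le C\big(r^{-2}\mu_f(B^f_r(p))+W(f,B^f_r(p))\big).\label{lower}
\end{gather}
In particular $W(f)\ge1/C$.
\end{lem}

\begin{proof}
The triangle inequality and the Lipschitz bound are clear. If $q\ne p$, some small circle around $p$ separates $p$ from $q$ and misses the fiber of $p$, so $d_f(p,q)>0$. The identity map $\Sigma\to(\Sigma,d_f)$ is continuous, hence a homeomorphism. A path $\gamma$ from $p$ with $\diam f(\gamma)<r$ lies in $B_r^f(p)$, so this ball is connected.

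For \eqref{upper}, take $U=\Sigma$ in \eqref{simon} and let the outer radius tend to infinity. For \eqref{lower}, let $U$ be the component of $f^{-1}(B_{r/2}(f(p)))$ containing $p$. Then $U\subset B^f_r(p)$, and $f|_U$ has density at least $1$ at $f(p)$, so it suffices to let $s\to0$ in \eqref{simon}. The last assertion follows by letting $r\to\infty$ in \eqref{lower}.
\end{proof}

\subsection{Disks over a ball with small curvature}

\begin{lem}\label{disk}
There is $\epsilon=\epsilon(n)\in(0,1)$ with the following property. If $f\in W^{2,2}_{b,c}(\Sigma,h,\R^n)$, $p\in\Sigma$ and
\begin{equation}\label{small}
\nu_f\big(B_{8r}(f(p))\big)<\epsilon,
\end{equation}
then $p$ is an interior point of a smooth closed disk $\Omega\subset f^{-1}(B_{8r}(f(p)))$ such that $|f-f(p)|>2r$ on $\partial\Omega$.
\end{lem}

\begin{proof}
We may assume $f(p)=0$ and $r=1$. Put $E=f^{-1}(\overline{B_7})$.

We first smooth $f$, by the argument of \cite{S-U}. There is no branch point over $B_8$, so near $E$ the differential $df$ takes its values in a compact set of injective linear maps. Mollify $f$ at scale $\delta$, using a finite atlas and a partition of unity. The resulting maps $f_\delta$ converge to $f$ uniformly and in $W^{2,2}$. By the Poincar\'e inequality, the mean of $|df-df_\delta(q)|$ over a coordinate disk $D_\delta(q)$ is at most $C\|f\|_{W^{2,2}(D_{C\delta}(q))}$, which tends to $0$ uniformly in $q$. So for small $\delta$ the differentials $df_\delta$ also stay in a compact set of injective maps near $E$. By Remark \ref{lsc}, some $F=f_\delta$ is a smooth immersion near $E$ with
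$$
|F-f|<1\ \text{ on }\Sigma,\qquad\int_E|A_F|^2\,d\mu_F<\epsilon .
$$

On the normal bundle of $F$ consider the map $\Theta(q,\xi)=F(q)+\xi$ and the set
$$
T=\{(q,\xi):\ q\in E,\ |\xi|\le5,\ |\xi|\,|A_F(q)|\ge1\}.
$$
On $T$ the Jacobian of $\Theta$ is
$$
|\det(I-\lan A_F,\xi\ran)|\le(1+|\xi||A_F|)^2\le4|\xi|^2|A_F|^2\le100\,|A_F|^2 .
$$
By the area formula, $\Theta(T)$ has Lebesgue measure at most $C(n)\epsilon$. If $\epsilon$ is small, we can therefore choose $x\in B_1\setminus\Theta(T)$.

The functions $|F-x|$ and $|f|$ differ by less than $2$, so $\{|F-x|\le5\}\subset E$. Let $q$ be a critical point of $\frac12|F-x|^2$ in this set. Then $\xi=x-F(q)$ is normal at $q$ and $\Theta(q,\xi)=x$. Hence $|\xi||A_F(q)|<1$, and the Hessian $g_F-\lan A_F,\xi\ran$ is positive definite. Thus all these critical points are nondegenerate minima.

Choose a regular value $t\in(4,5)$ of $|F-x|$. By Morse theory \cite[Section 3]{M}, the compact surface $\{|F-x|\le t\}$ is a disjoint union of closed disks. Since $|F(p)-x|<2$, one of them contains $p$ in its interior. On its boundary $|f|>t-2>2$.
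\end{proof}

\begin{pro}\label{chart}
Assume \eqref{small} and $W(f)\le\Lambda$. Then there is a smooth embedding $\varphi:\overline D\to f^{-1}(B_{8r}(f(p)))$, holomorphic in $D$, such that
$$
\varphi(0)=p,\qquad B^f_r(p)\subset\varphi(D_\theta),
$$
where $\theta\in(0,1)$ depends only on $n$ and $\Lambda$.
\end{pro}

\begin{proof}
Let $\varphi:\overline D\to\Omega$ be a Riemann map with $\varphi(0)=p$. It is a diffeomorphism up to the boundary, because $\partial\Omega$ is smooth. Put $F=f\circ\varphi$. We use the Courant--Lebesgue argument.

Let $\theta=1-\delta$ and $|z|=\theta$. For $\delta<s<\sqrt\delta$, the arc $\Gamma_s=\overline D\cap\partial D_s(z/|z|)$ separates $0$ from $z$ in $\overline D$. By the Cauchy--Schwarz inequality and \eqref{upper},
$$
\int_\delta^{\sqrt\delta}\mathrm{length}(F|_{\Gamma_s})^2\,\frac{ds}s\le\pi\int_D|\nabla F|^2=2\pi\mu_f(\Omega)\le C\Lambda r^2 .
$$
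If $\delta=\delta(n,\Lambda)$ is small, one of these lengths is less than $r$. The endpoints of that arc $\Gamma_s$ lie on $\partial D$, so $|F-f(p)|>r$ on $\Gamma_s\cup\partial D$. Every path in $\Sigma$ from $p$ to $\varphi(z)$ meets $\varphi(\Gamma_s\cup\partial D)$, and therefore $d_f(p,\varphi(z))\ge r$. Thus the connected set $B^f_r(p)$ misses $\varphi(\partial D_\theta)$.
\end{proof}

\section{The limit space and proof of Theorem \ref{main}}

We recall the remaining results that we use.

\begin{theorem}[{\cite[Section 6]{G}}]\label{gromov}
Suppose that a sequence of compact metric spaces has bounded diameters, and that for every $r>0$ each of the spaces can be covered by $N(r)$ balls of radius $r$. Then all the spaces embed isometrically in one compact metric space.
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.1.1]{He}, \cite[Theorem 5.1]{K-L}}]\label{helein}
Let $F_k\in W^{2,2}(D,\R^n)$ be conformal immersions with $g_{F_k}=e^{2u_k}|dz|^2$ and $u_k\in L^\infty(D)$. Suppose that their areas and the points $F_k(0)$ are bounded, and that $\int_D|A_{F_k}|^2d\mu_{F_k}\le1$. Then, along a subsequence, either $F_k$ converges locally uniformly to a constant, or $u_k$ is bounded in $L^\infty_{loc}(D)$ and $F_k$ converges weakly in $W^{2,2}_{loc}(D)$ to a conformal immersion.
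\end{theorem}

\begin{theorem}[{\cite[Theorems 13 and 15]{Hu}}]\label{huber}
If a connected Riemann surface has a smooth complete conformal metric whose Gauss curvature has integrable negative part, then it is biholomorphic to a closed Riemann surface with finitely many points removed.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We pass to subsequences freely, and assume that $W(f_k)$ converges.

\medskip
{\bf Step 1.} The limit space.

Write $\Sigma_k$ for $\Sigma$ with the complex structure of $h_k$ and the distance $d_{f_k}$. If $U\subset\Sigma_k$ is a disjoint union of $N$ balls of radius $r$, then \eqref{lower} gives
\begin{equation}\label{packing}
N\le C\big(r^{-2}\mu_{f_k}(U)+\Lambda\big).
\end{equation}
So $\Sigma_k$ is covered by at most $C\Lambda(r^{-2}+1)$ balls of radius $2r$. Since the $\Sigma_k$ are connected, their diameters are bounded as well. By Theorem \ref{gromov} we may regard them as subsets of a compact metric space $(Z,d)$, converging in Hausdorff distance to a compact connected set $X$.

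The maps $f_k$ are uniformly bounded and $1$-Lipschitz. Extend them to $Z$ with a common Lipschitz constant and apply the Arzel\`a--Ascoli theorem. This gives a continuous map $f_0:X\to\R^n$ such that $f_k(p_k)\to f_0(p)$ whenever $p_k\in\Sigma_k$ and $p_k\to p$. Hence $f_k(\Sigma)\to f_0(X)$ in Hausdorff distance, and a point lying in every $f_k(\Sigma)$ lies in $f_0(X)$. If $X$ is a single point, the first alternative holds. Assume from now on that it is not.

\emph{The fibers of $f_0$ are finite.} Indeed, let $p^1,\dots,p^N\in f_0^{-1}(y)$ be distinct, and choose $p^j_k\in\Sigma_k$ with $p_k^j\to p^j$. For small $r$ and large $k$, the balls $B_r^{f_k}(p_k^j)$ are disjoint and lie in $f_k^{-1}(B_{2r}(y))$. Then \eqref{packing} and \eqref{upper} give $N\le C\Lambda$.

By \eqref{mass} we may assume that $\nu_{f_k}$ converges weakly to a finite measure $\nu$. Let $P$ consist of the points $y$ with $\nu(\{y\})\ge\epsilon$, together with one point of $f_0(X)$. Put
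$$
Q=f_0^{-1}(P),\qquad S=X\setminus Q .
$$
Both $P$ and $Q$ are finite and nonempty.

\medskip
{\bf Step 2.} $S$ is a Riemann surface, possibly disconnected, and $f_0|_S$ is a conformal immersion.

For $p\in S$ choose $r=r(p)>0$ such that the closure of $B_{9r}(f_0(p))$ misses $P$ and has $\nu$-measure less than $\epsilon$. Choose $p_k\in\Sigma_k$ with $p_k\to p$. For large $k$, Proposition \ref{chart} gives charts $\varphi_k:D\to\Sigma_k$ with $\varphi_k(0)=p_k$ and
\begin{equation}\label{big}
B_r^{f_k}(p_k)\subset\varphi_k(D_\theta).
\end{equation}
Theorem \ref{helein} applies to $F_k=f_k\circ\varphi_k$. By the definition of the distance,
\begin{equation}\label{lip}
d(\varphi_k(z),\varphi_k(w))\le\diam F_k([z,w]).
\end{equation}
With \eqref{big}, this gives $\diam F_k([0,\theta])\ge r$, which excludes a constant limit. So the conformal factors $u_k$ are locally bounded, and $F_k$ converges to a conformal immersion $F$, weakly in $W^{2,2}_{loc}$ and locally uniformly. By \eqref{lip}, the maps $\varphi_k:D\to Z$ are locally uniformly Lipschitz. We may assume that they converge locally uniformly to a map $\varphi:D\to X$. Then $f_0\circ\varphi=F$, and $\varphi(D)\subset S$ by the choice of $r$.

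Fix $z\in D$. By Theorem \ref{removal}, $F$ omits the value $F(z)$ on $\partial D_\delta(z)$ for all small $\delta$. For such $\delta$ there is $c>0$ with $|F_k-F_k(z)|\geq c$ on this circle for large $k$, and so
\begin{equation}\label{open}
B^{f_k}_c(\varphi_k(z))\subset\varphi_k(D_\delta(z)).
\end{equation}
Consequently, for $q_k\in\Sigma_k$,
\begin{equation}\label{inverse}
q_k\to\varphi(z)\quad\Longrightarrow\quad q_k\in\varphi_k(D)\text{ for large }k,\text{ and }\varphi_k^{-1}(q_k)\to z .
\end{equation}
Taking $q_k=\varphi_k(w)$ shows that $\varphi$ is injective. Passing to the limit in \eqref{open} shows that $\varphi(\overline{D_\delta(z)})$ is a neighborhood of $\varphi(z)$ in $X$. Thus $\varphi$ is a homeomorphism onto an open subset of $S$. By \eqref{big}, this subset contains the ball of radius $r(p)$ about $p$ in $X$.

These balls do not depend on the subsequences just taken, and countably many of them cover $S$. A diagonal subsequence therefore gives charts $\varphi^i_k\to\varphi^i$, $i\in\mathbb N$, with $S=\bigcup_i\varphi^i(D)$. By \eqref{inverse},
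\begin{equation}\label{transition}
(\varphi_k^j)^{-1}\circ\varphi_k^i\to(\varphi^j)^{-1}\circ\varphi^i
\end{equation}
locally uniformly on the domain of the right side. The maps on the left are holomorphic. Hence so is the limit, and the convergence is smooth.

\medskip
{\bf Step 3.} Embedding compact parts of $S$ in $\Sigma_k$.

Let $V\subset S$ be open, and let $\Psi_k$ be smooth maps into $\Sigma_k$, defined near any given compact subset of $V$ for large $k$. Call this sequence \emph{admissible on $V$} if, for every $i$,
$$
(\varphi_k^i)^{-1}\circ\Psi_k\circ\varphi^i\to\mathrm{id}\quad\text{in }C^\infty_{loc}\big((\varphi^i)^{-1}(V)\big).
$$
By \eqref{transition}, it is enough to check this in one chart near each point. In particular $\varphi_k^i\circ(\varphi^i)^{-1}$ is admissible on $\varphi^i(D)$.

Suppose that $\Psi_k$ is admissible on $V$, and let $V'\Subset V$ and $V''\Subset\varphi^i(D)$ be open. Choose a cutoff function $\eta\in C_c^\infty(V)$ with $\eta=1$ on $V'$. Keep $\Psi_k$ on $V'$, and on $V''$ use
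$$
\varphi_k^i\circ\Big(\eta\,(\varphi_k^i)^{-1}\circ\Psi_k+(1-\eta)\,(\varphi^i)^{-1}\Big).
$$
The two definitions agree on $V'\cap V''$ and give an admissible sequence on $V'\cup V''$. By induction, there is an admissible sequence near any compact subset of $S$. A diagonal choice along an exhaustion gives a sequence $\Psi_k$ admissible on $S$, which we now fix.

For every open $V\Subset S$ we have:
\begin{itemize}
\item[(a)] $\Psi_k$ converges uniformly on $V$ to the inclusion $V\subset Z$;
\item[(b)] $\Psi_k|_V$ is an embedding for large $k$;
\item[(c)] no sequence $q_k\in\Sigma_k\setminus\Psi_k(V)$ has an accumulation point in $V$.
\end{itemize}
Property (a) follows from $\varphi_k^i\to\varphi^i$. For the others, recall that a map which is $C^1$-close to the identity on a disk is an embedding, and covers the concentric disk of half the radius. Together with \eqref{inverse}, this gives (c). It also gives (b), because $\Psi_k(a_k)=\Psi_k(b_k)$ with $a_k,b_k\in V$ forces $d(a_k,b_k)\to0$ by (a).

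\medskip
{\bf Step 4.} The area identity and the energy inequality.

In each chart, $f_k\circ\Psi_k$ is the map $F_k$ of Step 2 composed with maps that converge smoothly to the identity. So $f_k\circ\Psi_k\to f_0$ weakly in $W^{2,2}_{loc}(S)$, and Remark \ref{lsc} applies. Using (b) and \eqref{mass}, we get $\mu_{f_k}(\Psi_k(V))\to\mu_{f_0}(V)$ for open $V\Subset S$, and
\begin{equation}\label{energy}
W(f_0,S)\le\lim_{k\to\infty}W(f_k),\qquad\int_S|A_{f_0}|^2\,d\mu_{f_0}<\infty .
\end{equation}
Take $V=\{q\in X:\dist(f_0(q),P)>r\}$. By (c), for large $k$ the map $f_k$ sends $\Sigma_k\setminus\Psi_k(V)$ into $\bigcup_{y\in P}B_{2r}(y)$. Hence \eqref{upper} gives
$$
0\le\mu(f_k)-\mu_{f_k}(\Psi_k(V))\le C\Lambda\,(\#P)\,r^2 .
$$
Letting $k\to\infty$ and then $r\to0$, we obtain
\begin{equation}\label{area}
\mu_{f_0}(S)=\lim_{k\to\infty}\mu(f_k).
\end{equation}

\medskip
{\bf Step 5.} $X$ is a stratified surface.

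We send $P$ to infinity by a conformal change of metric. On $S$ put
$$
w=-\sum_{y\in P}\log|f_0-y|,\qquad\hat g=e^{2w}g_{f_0}.
$$
The function $w$ is proper on $S$. Since $f_0$ is bounded, we have $|dw|_{g_{f_0}}\le\sum_y|f_0-y|^{-1}\le Ce^w$. So $w$ is Lipschitz for $\hat g$, and $\hat g$ is complete on each component of $S$.

In a complex coordinate let $g_{f_0}=e^{2u}|dz|^2$. Put $x=f_0-y$, and let $x^\perp$ be its normal part. From $\Delta f_0=e^{2u}H_{f_0}$ we compute
$$
\Delta\log|x|=e^{2u}\left(\frac{2|x^\perp|^2}{|x|^4}+\frac{\lan H_{f_0},x^\perp\ran}{|x|^2}\right)\ge-\frac18|H_{f_0}|^2e^{2u}.
$$
The curvature density of $\hat g$ therefore satisfies
$$
-\Delta(u+w)\ge-\Big(\frac12|A_{f_0}|^2+\frac{\#P}8|H_{f_0}|^2\Big)e^{2u}.
$$
By \eqref{energy}, its negative part is integrable over $S$.

To obtain a smooth metric, write $\hat g=e^{2v}h$ with $h$ a smooth conformal metric on $S$. By Theorem \ref{removal}, $v\in C^0\cap W^{1,2}_{loc}$ and $\Delta_hv\in L^1_{loc}$. Take a locally finite partition of unity $\{\eta_j\}_{j\geq 1}$ with compact supports in complex charts. Mollify $\eta_jv$ in its chart so finely that it changes by less than $2^{-j}$ uniformly, that its Laplacian changes by less than $2^{-j}$ in $L^1$, and that the supports remain locally finite. The sum $\tilde v$ is smooth, with $|\tilde v-v|\le1$ and $\|\Delta_h(\tilde v-v)\|_{L^1}\le1$. So $e^{2\tilde v}h$ satisfies the hypotheses of Theorem \ref{huber}.

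Thus each component $S^i$ of $S$ is a closed Riemann surface $\widetilde S^i$ with finitely many punctures. By \eqref{energy} and \eqref{area}, $f_0$ is a branched conformal immersion of $\widetilde S^i$. By Lemma \ref{metric} each component carries Willmore energy at least $1/C$, so there are finitely many components. Let $\widetilde X$ be the disjoint union of the $\widetilde S^i$.

A point that tends to a puncture leaves every compact subset of $S$, and so approaches $Q$. Since $Q$ is finite and punctured disks are connected, it converges to a single point of $Q$, determined by the puncture. Hence the inclusion $S\subset X$ extends to a continuous map $\widetilde X\to X$ that sends the punctures into $Q$. This map is onto: $X$ has no isolated point, so $S$ is dense in it. By compactness it is a quotient map. Therefore $\Sigma_\infty:=X$ is a stratified surface whose singular points lie in $Q$, and $f_0\in W^{2,2}_{b,c}(\Sigma_\infty,\R^n)$.

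\medskip
{\bf Step 6.} The genus bound and the bubble tree convergence.

The number of punctures is $b=\sum_{q\in Q}m(q)$. For small $\delta>0$, let $V(\delta)\Subset S$ be the complement in $\widetilde X$ of disjoint closed coordinate disks of radius $\delta$ about the punctures. Fix one such set $V$. For large $k$, (b) shows that $N_k=\Sigma_k\setminus\Psi_k(V)$ is a compact surface with $b$ boundary circles.

We claim that $N_k$ has at most $\#Q$ components. Choose $\rho>0$ with $d(Q,\overline V)>2\rho$, and for each $q\in Q$ choose $q_k\in\Sigma_k$ with $q_k\to q$. The balls $B_\rho^{f_k}(q_k)$ are connected, and by (a) they lie in $N_k$ for large $k$. Each boundary circle of $V$ is joined, by a radial segment in $S\setminus V$, to a point at distance less than $\rho$ from $Q$. By (a) and (b), for large $k$ the image of this segment under $\Psi_k$ is a path in $N_k$ that ends in one of the balls. Since $\Sigma$ is connected, every component of $N_k$ has a boundary circle, and so contains one of the balls. This proves the claim.

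It follows that $\chi(N_k)\le2\,\#Q-b$. Since $\chi(\overline V)=\chi(\widetilde X)-b$, formula \eqref{genus} gives
$$
2-2g(\Sigma)=\chi(\overline V)+\chi(N_k)\le\chi(\widetilde X)-2(b-\#Q)=2-2g(\Sigma_\infty).
$$
Together with Step 1, \eqref{energy} and \eqref{area}, this proves Theorem \ref{main}.

It remains to check 1)--3). Put $V_k=V(\delta_k)$ and $U_k=\Psi_k(V_k)$. We let $\delta_k\downarrow0$ so slowly that $\Psi_k$ embeds a neighborhood of $\overline{V_k}$ and $\sup_{q\in\overline{V_k}}d(\Psi_k(q),q)\to0$, which is possible by (a) and (b). Then 1) holds by construction, and 3) was proved in Step 4. By (c), the sets $\Sigma_k\setminus U_k$ accumulate only at $Q$, while their boundaries $\Psi_k(\partial V_k)$ approach every point of $Q$. So they converge to $Q$ in $Z$, and 2) follows.
\end{proof}

\end{document}
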